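\documentclass[a4paper,11pt,fleqn]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label={\rm(\roman*)}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\scal}[2]{\langle{#1}\mid{#2}\rangle}
\newcommand{\menge}[2]{\big\{{#1}~\big|~{#2}\big\}}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\emp}{\varnothing}
\newcommand{\pinf}{{+\infty}}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\uu}{\widehat{u}}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\ri}{ri}
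\DeclareMathOperator{\inte}{int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{\sffamily Characterization of the Convergent Controls\\
in Block-Iterative Best Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bfseries Abstract.}
The block-iterative extrapolated algorithm of Combettes and Woodstock
projects a point onto a countable intersection of closed convex sets
in a Hilbert space, provided that each set is activated with bounded
gaps. We replace this requirement by the weakest possible one: for
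each finite subfamily, the series $\sum_nM_n^{-2}$ must diverge, where
$M_n$ is the number of iterations it takes, from iteration $n$ on, to
activate all of its members. This condition implies strong
convergence. Conversely, for every order of activation which violates
it, the algorithm fails on a finite-dimensional problem, even with
exact projections. In particular, Haugazeau's method may diverge for
three cones, each of which is used infinitely often. We also show that
using each set infinitely often does suffice for finitely many sets
under a qualification condition, and for countably many sets if one
additional iterate is stored. The results are applied to
reconstruction from prescribed proximal points.

\section{Introduction}
\label{sec:1}

Let $\HH$ be a real Hilbert space, let $x_0\in\HH$, and let
$C_0,\ldots,C_{m-1}$ be closed convex subsets of $\HH$ with a common
point. Given $x$, $y$, and $z$ in $\HH$, put
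\begin{equation}
H(x,y)=\menge{u\in\HH}{\scal{u-y}{x-y}\leq 0}\quad\text{and}\quad
Q(x,y,z)=\proj_{H(x,y)\cap H(y,z)}x,
\end{equation}
the latter when the intersection is nonempty. The operator $Q$ has a
closed form, and Haugazeau \cite{Haug68} proved that the iteration
\begin{equation}
\label{e:haug}
(\forall n\in\NN)\quad
x_{n+1}=Q\big(x_0,x_n,\proj_{C_{n\,(\mathrm{mod}\,m)}}x_n\big)
\end{equation}
converges strongly to the best approximation to $x_0$ from
$C_0\cap\cdots\cap C_{m-1}$. A parallel version is due to Pierra
\cite{Pier76}, and block-iterative and fixed point versions were
developed in \cite{Moor01,Sico00}. To reconstruct functions from
prescribed proximal points, Combettes and Woodstock \cite{CW21}
combined these methods with the affine extrapolation technique of
\cite{Numa06}. Their algorithm addresses the following problem.

\begin{problem}
\label{prob:1}
Given $x_0\in\HH$, a nonempty at most countable set $I$, and closed
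convex subsets $(C_i)_{i\in I}$ of $\HH$ such that
$C=\bigcap_{i\in I}C_i\neq\emp$, construct $\proj_Cx_0$.
\end{problem}

At iteration $n$, only the sets indexed by a finite set $A_n\subset I$
are activated. The main convergence theorem of \cite{CW21} assumes
that there are integers $(M_i)_{i\in I}$ such that
\begin{equation}
\label{e:gaps}
(\forall i\in I)(\forall n\in\NN)\quad
i\in A_n\cup\cdots\cup A_{n+M_i-1}.
\end{equation}
Recently, Madariaga \cite{Mada26} obtained almost sure convergence,
without affine extrapolation, when the indices are drawn from a fixed
distribution, independently of the past iterates. His framework also
accommodates uncountable families, which we do not consider.

More is known when any point of $C$ is acceptable. In finite
dimension, successive projections onto finitely many sets converge to
such a point as soon as each set is used infinitely often
\cite{Ahar89,Baus96}. Intermediate rules, with sweeps whose lengths
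grow slowly, go back to the work of Tseng and Bertsekas on relaxation
methods \cite{Tsen87}; see also \cite{Thim24} for products of linear
projectors. This raises the question of which orders of activation are
legitimate in Haugazeau-type methods.

We answer this question. For a nonempty finite set $J\subset I$, let
\begin{equation}
\label{e:M}
M_n(J)=\inf\menge{M\in\{1,2,\ldots\}}
{J\subset A_n\cup\cdots\cup A_{n+M-1}}.
\end{equation}
We show that \eqref{e:gaps} can be replaced by
\begin{equation}
\label{e:pers}
\sum_{n\in\NN}\frac{1}{M_n(J)^2}=\pinf
\quad\text{for every nonempty finite set}\;J\subset I.
\end{equation}
This allows for gaps of order $\sqrt{n\ln n}$ throughout the
iterations, for occasional gaps of any size, and for stationary
ergodic random blocks. Furthermore, \eqref{e:pers} cannot be weakened:
for \emph{each} sequence $(A_n)_{n\in\NN}$ which violates it, we
construct closed convex cones in a Euclidean space on which the method
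fails. To our knowledge, it was not previously known whether
\eqref{e:haug} can fail when the periodic order is replaced by one
which uses every set infinitely often.

Condition \eqref{e:pers} is analyzed in Section~\ref{sec:2}. Its
sufficiency is proved in Section~\ref{sec:3} and its necessity in
Section~\ref{sec:4}. Section~\ref{sec:5} describes two ways of
dispensing with it, one based on the geometry of the sets and the
other on a small change in the algorithm. Section~\ref{sec:6} returns
to prescribed proximal points.

\medskip\noindent{\bfseries Notation.}
We follow \cite{Livre1}. Thus, $\weakly$ and $\to$ stand for weak and
strong convergence, and $d_D$, $\inte D$, $\ri D$, and $\aff D$ for
the distance function, interior, relative interior, and affine hull of
a set $D$. The closed ball with center $x$ and radius $\rho$ is
$B(x;\rho)$. We write $T\in\mathfrak T$ if $T\colon\HH\to\HH$ is
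firmly quasinonexpansive, i.e., $\Fix T\subset H(x,Tx)$ for every
$x\in\HH$. For $J\subset I$, $C_J=\bigcap_{i\in J}C_i$. An
intersection over an empty index set is $\HH$, $\inf\emp=\pinf$, and
$1/\pinf=0$. A Euclidean space is a finite-dimensional real Hilbert
space.

\section{Persistent controls}
\label{sec:2}

\begin{definition}
A \emph{control} on $I$ is a sequence $(A_n)_{n\in\NN}$ of nonempty
finite subsets of $I$. It is \emph{chaotic} if every $i\in I$ belongs
to $A_n$ for infinitely many $n$, and \emph{persistent} if it
satisfies \eqref{e:pers}.
\end{definition}

A persistent control is chaotic. We relate persistence to sequences
with square-summable increments by means of the discrete
Hardy--Littlewood maximal theorem.

\begin{lemma}[\cite{Hard30}]
\label{l:hl}
Let $(s_n)_{n\in\ZZ}\in\ell^2(\ZZ)$ and set
$s_n^*=\sup_{R\in\NN}(2R+1)^{-1}\sum_{|l-n|\leq R}|s_l|$. Then
$(s_n^*)_{n\in\ZZ}\in\ell^2(\ZZ)$.
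\end{lemma}

\begin{proposition}
\label{p:alt}
Let $(A_n)_{n\in\NN}$ be a chaotic control on $I$, let $J\subset I$ be
nonempty and finite, and write $M_n=M_n(J)$. Then the following hold:
\begin{enumerate}
\item
\label{p:alti}
If $\sum_nM_n^{-2}=\pinf$, then
$\varliminf_n\sum_{l=n}^{n+M_n-1}|s_l|=0$ for every
$(s_n)_{n\in\NN}\in\ell^2(\NN)$.
\item
\label{p:altii}
If $\sum_nM_n^{-2}<\pinf$, then there exist $N\in\NN$ and vectors
$\xi_n=(\xi_{i,n})_{i\in J}\in[0,1]^J$, $n\geq N$, such that
$\sum_{n\geq N}\|\xi_{n+1}-\xi_n\|^2<\pinf$ and
\begin{equation}
\label{e:xi}
(\forall n\geq N)\quad\sum_{i\in J}\xi_{i,n}=1\quad\text{and}\quad
(\forall i\in J\cap A_n)\;\;\xi_{i,n}=0.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{p:alti}: Set $s_l=0$ for $l<0$. If the conclusion fails, there is
$\eta>0$ such that $\eta\leq\sum_{l=n}^{n+M_n-1}|s_l|\leq2M_ns_n^*$
for $n$ large. Lemma~\ref{l:hl} then gives $\sum_nM_n^{-2}<\pinf$.

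\ref{p:altii}: Set $A_l=\emp$ for $l<0$, so that \eqref{e:M} gives
$M_l=M_0-l$ for such $l$. Then
$(s_l)_{l\in\ZZ}=(1/M_l)_{l\in\ZZ}\in\ell^2(\ZZ)$. For $n\in\NN$, put
\begin{equation}
\rho_{i,n}=\min\menge{|n-l|}{i\in A_l}\quad\text{and}\quad
\rho_n=\max_{i\in J}\rho_{i,n}.
\end{equation}
Since $J\subset\bigcup_{|l-n|\leq\rho_n}A_l$, we have
$M_l\leq3\rho_n+1$ whenever $n-2\rho_n\leq l\leq n-\rho_n$. Taking
$R=2\rho_n$, we get
\begin{equation}
s_n^*\geq\frac{\rho_n+1}{(4\rho_n+1)(3\rho_n+1)}
\geq\frac{1}{12(\rho_n+1)}.
\end{equation}
By Lemma~\ref{l:hl}, there is $N\in\NN$ such that $\rho_n\geq1$ for
$n\geq N$ and $\sum_{n\geq N}\rho_n^{-2}<\pinf$. Set
$\xi_{i,n}=\rho_{i,n}/\sum_{j\in J}\rho_{j,n}$. Then \eqref{e:xi}
holds and, as $|\rho_{i,n+1}-\rho_{i,n}|\leq1$,
\begin{equation}
\|\xi_{n+1}-\xi_n\|\leq\sum_{i\in J}|\xi_{i,n+1}-\xi_{i,n}|
\leq\frac{2\sum_{i\in J}|\rho_{i,n+1}-\rho_{i,n}|}
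{\sum_{i\in J}\rho_{i,n}}\leq\frac{2\card J}{\rho_n},
\end{equation}
which is square-summable.
\end{proof}

\begin{example}
\label{ex:1}
A control $(A_n)_{n\in\NN}$ is persistent in each of the following
situations.
\begin{enumerate}
\item
\label{ex:1i}
For every $i\in I$, $M_n(\{i\})=O(\sqrt{n\ln n})$. Indeed,
$M_n(J)=\max_{i\in J}M_n(\{i\})$. This covers \eqref{e:gaps}.
\item
\label{ex:1ii}
For every nonempty finite set $J\subset I$, there are pairwise
disjoint finite intervals $(W_k)_{k\in\NN}$ of $\NN$ such that
$J\subset\bigcup_{l\in W_k}A_l$ for every $k$ and
$\sum_k1/\card W_k=\pinf$. Indeed, the control is then chaotic. If
\eqref{e:pers} failed for $J$, then, on every $W_k$ located beyond
$N$, some coordinate of the sequence of
Proposition~\ref{p:alt}\ref{p:altii} would take both the value $0$ and
a value at least $1/\card J$. By Cauchy--Schwarz,
$1/\card W_k\leq(\card J)^2\sum_{l\in W_k}\|\xi_{l+1}-\xi_l\|^2$, and
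summing over $k$ would give a contradiction. Consecutive intervals
correspond to the quasi-cyclic rule of \cite{Tsen87}; here they may be
arbitrarily far apart.
\item
With probability one, when $(A_n)_{n\in\NN}$ is a stationary ergodic
process such that $\mathsf P(i\in A_0)>0$ for every $i\in I$. Indeed,
by Birkhoff's theorem, almost surely the control is chaotic and, for
each of the countably many sets $J$,
$n^{-1}\sum_{l<n}M_l(J)^{-2}\to\mathsf E\,M_0(J)^{-2}>0$.
\item
$\card I=2$ and the control is chaotic. Indeed, $M_n(I)\leq2$
infinitely often.
\end{enumerate}
\end{example}

\begin{example}
\label{ex:2}
Let $I=\{0,1,2\}$ and consider the control made up of consecutive
runs, the $k$th of which repeats the singleton $\{k\bmod3\}$ exactly
$m_k\geq1$ times. It is chaotic, and it is persistent if and only if
$\sum_k1/m_k=\pinf$. Indeed, run $k$ contributes
$\sum_{j=1}^{m_k}(j+m_{k+1}+1)^{-2}\leq1/m_{k+1}$ to
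$\sum_nM_n(I)^{-2}$. For the converse, extend each run of rank
$k\geq1$ by one iteration on both sides and apply
Example~\ref{ex:1}\ref{ex:1ii} to a suitable residue class of $k$
modulo $3$. The choice $m_k=\lceil(k+2)\ln^{1+\delta}(k+2)\rceil$,
where $\delta>0$, shows that $\ln n$ cannot be replaced by
$\ln^{1+\delta}n$ in Example~\ref{ex:1}\ref{ex:1i}.
\end{example}

\section{Strong convergence under persistent control}
\label{sec:3}

We first recall the method of Combettes and Woodstock.

\begin{algorithm}[{\cite[Section~3]{CW21}}]
\label{algo:1}
In Problem~\ref{prob:1}, let $\emp\neq I'\subset I$ be such that the
sets $(C_i)_{i\in I'}$ are affine subspaces (adjoin $\HH$ to the
family if need be), and let $\varepsilon\in\left]0,1\right[$. Iterate
\begin{equation}
\label{e:algo}
\begin{array}{l}
\text{for}\;n=0,1,\ldots\\
\left\lfloor
\begin{array}{l}
\text{choose}\;\ii(n)\in I'\;\text{and a nonempty finite set}\;
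I_n\subset I\\
z_n=\proj_{C_{\ii(n)}}x_n\\
\text{for every}\;i\in I_n\\
\left\lfloor
\begin{array}{l}
\text{choose}\;T_{i,n}\in\mathfrak T\;\text{with}\;\Fix T_{i,n}=C_i\\
\theta_{i,n}=\|T_{i,n}z_n-z_n\|^2
\end{array}
\right.\\
\text{choose}\;j_n\in I_n\;\text{with}\;
\theta_{j_n,n}=\max_{i\in I_n}\theta_{i,n}\\
\text{choose}\;(\omega_{i,n})_{i\in I_n}\;\text{in}\;[0,1]\;
\text{with}\;\sum_{i\in I_n}\omega_{i,n}=1\;\text{and}\;
\omega_{j_n,n}\geq\varepsilon\\
\theta_n=\sum_{i\in I_n}\omega_{i,n}\theta_{i,n}\\
\text{if}\;\theta_n=0,\;\text{set}\;t_n=z_n;\;\text{otherwise}\\
\left\lfloor
\begin{array}{l}
d_n=\sum_{i\in I_n}\omega_{i,n}T_{i,n}z_n\\
y_n=\proj_{C_{\ii(n)}}d_n-z_n\\
\text{choose}\;\lambda_n\in
\big[\varepsilon\theta_n/\|d_n-z_n\|^2,\theta_n/\|y_n\|^2\big]\\
t_n=z_n+\lambda_ny_n
\end{array}
\right.\\
x_{n+1}=Q(x_0,x_n,t_n).
\end{array}
\right.
\end{array}
\end{equation}
The associated control is given by $A_n=\{\ii(n)\}\cup I_n$.
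\end{algorithm}

We call an index $i\in I$ \emph{focusing} if, for every $x\in\HH$ and
every strictly increasing sequence $(n_k)_{k\in\NN}$ in $\NN$,
\begin{equation}
\label{e:fc}
\Big[\,i\in\bigcap_{k\in\NN}I_{n_k},\;\;z_{n_k}\weakly x,\;\;
T_{i,n_k}z_{n_k}-z_{n_k}\to0\,\Big]\quad\Rightarrow\quad x\in C_i.
\end{equation}
This is the property required of the operators in
\cite{Numa06,CW21}. It holds, for instance, if $T_{i,n}=\proj_{C_i}$
for every $n$.

With Section~\ref{sec:52} in mind, we derive the basic estimates for
the more general update
\begin{equation}
\label{e:mem}
x_{n+1}=\proj_{H_n\cap H(x_n,t_n)\cap H_{\kappa(n)}}x_0,
\quad\text{where}\quad H_n=H(x_0,x_n)\quad\text{and}\quad
0\leq\kappa(n)\leq n.
\end{equation}
Since $H_0=\HH$, the last line of \eqref{e:algo} is the case
$\kappa\equiv0$. In that case the estimates are essentially those of
\cite{Moor01,Numa06,CW21}.

\begin{lemma}
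\label{l:1}
Run Algorithm~\ref{algo:1} with the update \eqref{e:mem}. Then the
following hold:
\begin{enumerate}
\item
\label{l:1i}
The iteration is well defined and, for every $n\in\NN$,
$C_{A_n}\subset H(x_n,t_n)$ and
$C\subset H_n\cap H(x_n,t_n)\cap H_{\kappa(n)}\subset H_{n+1}$.
\item
\label{l:1ii}
$(\|x_n-x_0\|)_{n\in\NN}$ increases to some $r\leq d_C(x_0)$, and
$\sum_n\|x_{n+1}-x_n\|^2\leq r^2$.
\item
\label{l:1iii}
$z_n-x_n\to0$ and $\max_{i\in I_n}\theta_{i,n}\to0$.
\item
\label{l:1iv}
If $d_C(x_0)\leq r$, then $x_n\to\proj_Cx_0$. This is the case if one
weak sequential cluster point of $(x_n)_{n\in\NN}$ lies in $C$.
\item
\label{l:1v}
If $i$ is focusing, $m_k\to\pinf$, $i\in\bigcap_kA_{m_k}$, and
$x_{m_k}\weakly x$, then $x\in C_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{l:1i}: Suppose that $x_0,\ldots,x_n$ are defined and that
$C\subset H_0\cap\cdots\cap H_n$. Let $c\in C_{A_n}$. If
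$\theta_n=0$, then $c\in H(x_n,z_n)=H(x_n,t_n)$. Now let $\theta_n>0$.
For every $i\in I_n$, $c\in H(z_n,T_{i,n}z_n)$, that is,
$\scal{c-z_n}{T_{i,n}z_n-z_n}\geq\theta_{i,n}$. Since $c$ and $z_n$
lie in the affine subspace $C_{\ii(n)}$, it follows that
\begin{equation}
\label{e:1}
\scal{c-z_n}{y_n}=\scal{c-z_n}{d_n-z_n}\geq\theta_n.
\end{equation}
Thus $y_n\neq0$. Moreover, $\|y_n\|^2\leq\|d_n-z_n\|^2\leq\theta_n$,
so that $\lambda_n$ exists and $\lambda_n\geq\varepsilon$. As
$t_n\in C_{\ii(n)}$,
\begin{equation}
\scal{c-t_n}{x_n-t_n}=\scal{c-t_n}{z_n-t_n}
\leq\lambda_n\big(\lambda_n\|y_n\|^2-\theta_n\big)\leq0.
\end{equation}
Hence $C_{A_n}\subset H(x_n,t_n)$ in both cases. The set in
\eqref{e:mem} therefore contains $C$, and it is contained in $H_{n+1}$
by the characterization of projections.

\ref{l:1ii}: We have
\begin{equation}
\label{e:2}
(\forall n\in\NN)(\forall x\in H_n)\quad
\|x-x_n\|^2\leq\|x-x_0\|^2-\|x_n-x_0\|^2.
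\end{equation}
Apply this to $x=\proj_Cx_0$ and to $x=x_{n+1}$.

\ref{l:1iii}: Since $x_{n+1}\in H(x_n,t_n)$,
\begin{equation}
\|z_n-x_n\|^2+\|t_n-z_n\|^2=\|t_n-x_n\|^2\leq\|x_{n+1}-x_n\|^2\to0.
\end{equation}
For $c=\proj_Cx_0$, \eqref{e:2} gives
$\|c-z_n\|\leq\|c-x_n\|\leq d_C(x_0)$. Hence, by \eqref{e:1},
$\varepsilon\max_{i\in I_n}\theta_{i,n}\leq\theta_n\leq
d_C(x_0)\|t_n-z_n\|/\varepsilon\to0$.

\ref{l:1iv}: Use \eqref{e:2} with $x=\proj_Cx_0$, and note that all
weak sequential cluster points lie in $B(x_0;r)$.

\ref{l:1v}: By \ref{l:1iii}, $z_{m_k}\weakly x$. If $i=\ii(m_k)$
infinitely often, then $x\in C_i$ because $C_i$ is weakly closed.
Otherwise, \ref{l:1iii} allows us to apply \eqref{e:fc} along a
subsequence.
\end{proof}

The proof in \cite{CW21} shows that every weak sequential cluster
point is feasible. We only produce, for each finite subfamily, one
cluster point which satisfies the corresponding constraints.

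\begin{theorem}
\label{t:1}
In Problem~\ref{prob:1}, let $(x_n)_{n\in\NN}$ be an orbit of
Algorithm~\ref{algo:1} for which the following are satisfied:
\begin{enumerate}[label={\rm[\alph*]}]
\item
\label{t:1a}
The control $(\{\ii(n)\}\cup I_n)_{n\in\NN}$ is persistent.
\item
\label{t:1b}
Every index is focusing.
\end{enumerate}
Then $x_n\to\proj_Cx_0$.
\end{theorem}
\begin{proof}
Let $J\subset I$ be nonempty and finite. By
Lemma~\ref{l:1}\ref{l:1ii} and Proposition~\ref{p:alt}\ref{p:alti},
there is a strictly increasing sequence $(n_k)_{k\in\NN}$ such that
\begin{equation}
\label{e:3}
\sum_{l=n_k}^{n_k+M_{n_k}(J)-1}\|x_{l+1}-x_l\|\to0.
\end{equation}
After a further extraction, $x_{n_k}\weakly x\in B(x_0;r)$. Let
$i\in J$ and, for every $k$, pick $m_k$ such that
$n_k\leq m_k<n_k+M_{n_k}(J)$ and $i\in A_{m_k}$. Then
$x_{m_k}\weakly x$ by \eqref{e:3}, and Lemma~\ref{l:1}\ref{l:1v}
yields $x\in C_i$. Thus $C_J\cap B(x_0;r)\neq\emp$.

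The weakly compact sets $(C_i\cap B(x_0;r))_{i\in I}$ therefore have
the finite intersection property. Hence $C\cap B(x_0;r)\neq\emp$, and
Lemma~\ref{l:1}\ref{l:1iv} applies.
\end{proof}

\begin{remark}
In \cite{CW21}, \eqref{e:fc} is imposed only for $i\notin I'$. The
above proof covers this variant if \ref{t:1a} is imposed on
$(\{\ii(n)\}\cup(I_n\smallsetminus I'))_{n\in\NN}$. A proviso of this
kind is needed under \eqref{e:gaps} as well. Indeed, take $\HH=\RR$,
$I=I'=\{0,1\}$, $C_0=\RR$, $C_1=\{0\}$, $x_0=1$, $\ii(n)=0$,
$I_n=\{1\}$, $T_{1,n}=(1-2^{-n-1})\Id$, and $\lambda_n=1$. Then
$x_n\to\prod_{l\geq1}(1-2^{-l})\neq0$.
\end{remark}

\section{Necessity of persistence}
\label{sec:4}

Let $(I_n)_{n\in\NN}$ be a control on $I$. We consider the simplest
instance of Algorithm~\ref{algo:1}: the only affine subspace is an
adjoined copy of $\HH$ (which has no bearing on persistence), the
projections are exact, and $\lambda_n$ is maximal. With weights as in
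\eqref{e:algo}, it reads
\begin{equation}
\label{e:exact}
x_{n+1}=Q(x_0,x_n,t_n),\quad\text{where}\quad t_n=
\begin{cases}
x_n,&\text{if}\;x_n\in C_{I_n};\\[1mm]
x_n+\dfrac{\sum_{i\in I_n}\omega_{i,n}d_{C_i}^2(x_n)}{\|y_n\|^2}\,y_n,
&\text{otherwise,}
\end{cases}
\end{equation}
and $y_n=\sum_{i\in I_n}\omega_{i,n}\proj_{C_i}x_n-x_n$. For singleton
blocks, this is \eqref{e:haug} in a different order. Whatever the
weights,
\begin{equation}
\label{e:rule}
x_{n+1}=
\begin{cases}
x_n,&\text{if}\;x_n\in C_{I_n};\\
Q(x_0,x_n,\proj_{C_j}x_n),&\text{if}\;
\menge{i\in I_n}{x_n\notin C_i}=\{j\}.
\end{cases}
\end{equation}
We shall prescribe an orbit first and then define the sets as
intersections of the half-spaces which generate it. The main point is
to prevent a half-space used at one iteration from interfering with
the other iterations.

\subsection{Paths with positively correlated increments}

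The next fact is due to Kahane \cite{Kaha81}; see also \cite{Tala92}.
We include a proof for completeness.

\begin{lemma}
\label{l:helix}
For every $\delta>0$, there exist a Euclidean space $\EE$ and
$\gamma\colon\RR\to\EE$ such that
$|s-t|\leq\|\gamma(s)-\gamma(t)\|^2\leq(1+\delta)|s-t|$ for all real
numbers $s$ and $t$.
\end{lemma}
\begin{proof}
Let $\beta>0$, let $L\geq1$ be an integer, and let
$(e_l)_{0\leq l<L}$ be the canonical basis of $\EE=\mathbb C^L$, which
we regard as a Euclidean space. With $\imath^2=-1$, define
\begin{equation}
\gamma(t)=\sum_{j\in\ZZ}\mathrm e^{-j\beta/2}
\big(\exp(\imath\mathrm e^{j\beta}t)-1\big)e_{j\bmod L}
\quad\text{and}\quad
\psi(\tau)=\mathrm e^{-\tau/2}\big|\exp(\imath\mathrm e^\tau)-1\big|.
\end{equation}
The series converges absolutely and
$\psi(\tau)\leq2\mathrm e^{-|\tau|/2}$. In particular,
$\psi(\tau)\psi(\tau')\leq
4\mathrm e^{-|\tau|/4}\mathrm e^{-|\tau-\tau'|/4}$. Let $s\neq t$ and
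put $\tau_j=\ln|s-t|+j\beta$. The $j$th term of $\gamma(s)-\gamma(t)$
has norm $|s-t|^{1/2}\psi(\tau_j)$, and hence
\begin{equation}
\bigg|\frac{\|\gamma(s)-\gamma(t)\|^2}{|s-t|}
-\sum_{j\in\ZZ}\psi(\tau_j)^2\bigg|
\leq\sum_{j\in\ZZ}\sum_{l\neq0}\psi(\tau_j)\psi(\tau_{j+lL})
\leq\frac{16}{(1-\mathrm e^{-\beta/4})(\mathrm e^{L\beta/4}-1)}.
\end{equation}
Since $\psi$ is continuous and decays exponentially, the Riemann sums
$\beta\sum_j\psi(\tau_j)^2$ tend to $\int_\RR\psi^2>0$ as
$\beta\downarrow0$, uniformly in $(s,t)$. It remains to take $\beta$
small, then $L$ large, and to rescale $\gamma$.
\end{proof}

\begin{lemma}
\label{l:path}
Let $(a_k)_{k\in\NN}$ be a sequence in a Euclidean space such that
$\sum_k\|a_{k+1}-a_k\|^2<\pinf$. Then there exist a Euclidean space
$\EE$ and a bounded sequence $(\eta_k)_{k\in\NN}$ in $\EE$ such that
$\eta_0=0$ and the points $b_k=(a_k,\eta_k)$ satisfy
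$b_{k+1}\neq b_k$ for every $k$, $\sum_k\|b_{k+1}-b_k\|^2<\pinf$, and
\begin{equation}
\label{e:corr}
k\geq m+2\quad\Rightarrow\quad
\|b_k-b_m\|^2\geq\frac54\sum_{l=m}^{k-1}\|b_{l+1}-b_l\|^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $\gamma$ be given by Lemma~\ref{l:helix} for $\delta=1/60$, and
set $\mu_k=2^{-k}+60\sum_{l\in\NN}2^{-|k-l|}\|a_{l+1}-a_l\|^2$. Then
$\sum_k\mu_k<\pinf$, $0<\mu_k/2\leq\mu_{k+1}\leq2\mu_k$, and
$\|a_{k+1}-a_k\|^2\leq\delta\mu_k$. Put
\begin{equation}
\gamma_k=\gamma\Big(\sum_{l<k}\mu_l\Big)\quad\text{and}\quad
\eta_k=\gamma_k+\gamma_{k+1}-\gamma_0-\gamma_1.
\end{equation}
The sequence $(\eta_k)_{k\in\NN}$ is bounded. Let $k>m$,
$S=\sum_{m<l<k}\mu_l$, and $R=\mu_m+\mu_k$. The identity
\begin{equation}
\|\eta_k-\eta_m\|^2=\sum_{i,j\in\{0,1\}}
\|\gamma_{k+i}-\gamma_{m+j}\|^2
-\|\gamma_{k+1}-\gamma_k\|^2-\|\gamma_{m+1}-\gamma_m\|^2
\end{equation}
yields
\begin{equation}
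4S+(1-\delta)R\leq\|\eta_k-\eta_m\|^2\leq4(1+\delta)S+(1+2\delta)R.
\end{equation}
For consecutive indices $S=0$, and we obtain
$0<\|b_{l+1}-b_l\|^2\leq(1+3\delta)(\mu_l+\mu_{l+1})$. Hence the
increments are square-summable and
$\sum_{l=m}^{k-1}\|b_{l+1}-b_l\|^2\leq(1+3\delta)(2S+R)$. If
$k\geq m+2$, then $R\leq2\mu_{m+1}+2\mu_{k-1}\leq4S$, so that
\begin{equation}
\|b_k-b_m\|^2\geq2S+(1-\delta)(2S+R)\geq(4/3-\delta)(2S+R).
\end{equation}
Finally, $(4/3-\delta)/(1+3\delta)=79/63>5/4$.
\end{proof}

\subsection{Half-spaces which generate a prescribed orbit}

\begin{lemma}
\label{l:lift}
Let $\GG$ be a Euclidean space, $\HH=\RR\oplus\GG$, $x_0=(1,0)$, and
$\LL=\menge{(\tau,u)\in\HH}{\|u\|\leq\tau}$. Let $(u_k)$ be a finite
or infinite sequence in $\GG$ such that
\begin{equation}
\label{e:orth}
u_0=0,\quad\|u_1\|>1,\quad u_{k+1}\neq u_k,\quad\text{and}\quad
\scal{u_{k+1}-u_k}{u_k}=0.
\end{equation}
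Set $\uu_k=(1,u_k)/(1+\|u_k\|^2)$, $g_k=(\|u_k\|^2,-u_k)$, and
$h_k=\scal{\cdot-u_k}{u_k}$. Whenever $u_{k+1}$ is defined, let
$\alpha_k>0$ and set
\begin{equation}
\ell_k=h_{k+1}-\alpha_kh_k,\quad v_k=g_{k+1}-\alpha_kg_k,
\quad\text{and}\quad D_k=\menge{x\in\HH}{\scal{x}{v_k}\leq0}.
\end{equation}
Then the following hold:
\begin{enumerate}
\item
\label{l:lifti}
$\uu_k\in D_m\Leftrightarrow\ell_m(u_k)\geq0$, and
$\ell_m(u_k)>0\Rightarrow\uu_k\in\inte D_m$. Moreover,
$\uu_k\notin D_k$ and $\uu_{k+1}\in D_k$.
\item
\label{l:liftii}
$Q(x_0,\uu_k,\proj_{D_k}\uu_k)=\uu_{k+1}$. Moreover, $\uu_0=x_0$ and
$\proj_{D_0}\uu_0=\uu_1$.
\item
\label{l:liftiii}
Let $k\geq1$. If $\alpha_k$ is large enough, then $-v_k\in\LL$ and
$\{\uu_0,\ldots,\uu_{k-1}\}\subset D_k$. In addition,
$\proj_{D_k}\uu_k\to\uu_k$ as $\alpha_k\to\pinf$.
\item
\label{l:liftiv}
If $\{-v_k,-v_m\}\subset\LL$ and $\uu_k\in D_m$, then
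$\proj_{D_k}\uu_k\in D_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{e:orth}, the norms $\|u_k\|$ increase strictly. Thus,
\begin{equation}
\label{e:4}
h_k(u_k)=h_k(u_{k+1})=0,\qquad h_m(u_k)<0\;\;\text{if}\;\;k<m,\qquad
\scal{\uu_k}{g_m}=-\frac{h_m(u_k)}{1+\|u_k\|^2}.
\end{equation}

\ref{l:lifti}: This follows from \eqref{e:4}.

\ref{l:liftii}: We have $x_0-\uu_k=g_k/(1+\|u_k\|^2)$ and
$\scal{\uu_k}{g_k}=0$. Hence
$H(x_0,\uu_k)=\menge{x\in\HH}{\scal{x}{g_k}\leq0}$. Since
$\uu_k\notin D_k$, we also have $H(\uu_k,\proj_{D_k}\uu_k)=D_k$. Now
$\uu_{k+1}$ is orthogonal to $g_k$ and to $v_k$, while
$x_0-\uu_{k+1}$ is a positive multiple of $\alpha_kg_k+v_k$. Thus
$\uu_{k+1}$ is the projection of $x_0$ onto $H(x_0,\uu_k)\cap D_k$.
For $k=0$, this set is $D_0$.

\ref{l:liftiii}: As $\alpha_k\to\pinf$, $-v_k/\alpha_k\to g_k$, which
lies in $\inte\LL$ because $\|u_k\|>1$. Further,
$\ell_k(u_j)\to\pinf$ for every $j<k$ by \eqref{e:4}, and
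$d_{D_k}(\uu_k)=\scal{\uu_k}{g_{k+1}}/\|v_k\|\to0$.

\ref{l:liftiv}: We have $\proj_{D_k}\uu_k=\uu_k-\tau v_k$ for some
$\tau>0$, and $\scal{v_k}{v_m}\geq0$ by Cauchy--Schwarz.
\end{proof}

\subsection{The characterization}

\begin{theorem}
\label{t:2}
Let $(I_n)_{n\in\NN}$ be a control on $I$ which is not persistent.
Then there exist a Euclidean space $\HH$, a point $x_0\in\HH$, and
nonempty closed convex cones $(C_i)_{i\in I}$ in $\HH$ such that, for
every choice of the weights, the orbit of \eqref{e:exact} satisfies
$\inf_{n\in\NN}d_C(x_n)>0$. If the control is chaotic, this orbit does
not converge.
\end{theorem}
\begin{proof}
We use the notation of Lemma~\ref{l:lift}. The space $\GG$ will
contain $\RR^q$ for some $q\geq2$, and the sequence $(u_k)$ will start
with
\begin{equation}
u_k=2(e_1+\cdots+e_k),\quad 0\leq k\leq q,
\end{equation}
where $(e_j)_{1\leq j\leq q}$ is the canonical basis of $\RR^q$. Take
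$\alpha_0=1$ and fix $\alpha_1,\ldots,\alpha_{q-1}$ as large as
required in Lemma~\ref{l:lift}\ref{l:liftiii}. This choice does not
depend on $\GG$. Since $h_m(u_k)=0$ for $m\leq k\leq q$, we have
$\ell_m(u_k)=0$ for $m<k\leq q$. Altogether,
\begin{equation}
\label{e:5}
\big[\,m<q,\;\;k\leq q,\;\;k\neq m\,\big]\quad\Rightarrow\quad
\uu_k\in D_m.
\end{equation}

Suppose first that some $i\in I$ belongs to $I_n$ for only
$\nu<\pinf$ values of $n$. Since the blocks are nonempty, there exists
$j\in I\smallsetminus\{i\}$. Take $q=\nu+2$, $\GG=\RR^q$, $C_j=D_0$,
$C_i=D_1\cap\cdots\cap D_{q-1}$, and let the other sets be $\HH$. By
\eqref{e:5} and Lemma~\ref{l:lift}, for every $k<q$, exactly one set
fails to contain $\uu_k$, and the projection of $\uu_k$ onto it is
$\proj_{D_k}\uu_k$. By \eqref{e:rule}, the orbit moves from $\uu_k$ to
$\uu_{k+1}$ when this set is activated, and it stays at $\uu_k$
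otherwise. Reaching $\uu_q$ would take $\nu+1$ activations of $C_i$.
The orbit thus remains in $\{\uu_0,\ldots,\uu_{q-1}\}$, which does not
meet $C$.

From now on the control is chaotic. Let $J$ be a set for which
\eqref{e:pers} fails, and let $N$ and $(\xi_n)_{n\geq N}$ be as in
Proposition~\ref{p:alt}\ref{p:altii}. We have $\card J\geq2$, since
otherwise $M_n(J)=1$ infinitely often. Set $q=\max\{N,\card J\}$.

\smallskip\noindent\emph{Step 1: The schedule.}
The half-space $D_k$ will be attached to the set of index $\pi(k)$ and
used at iteration $n_k$. Choose $\pi(0),\ldots,\pi(q)$ in $J$ so that
\begin{equation}
\label{e:6}
\{\pi(0),\ldots,\pi(q-1)\}=J\quad\text{and}\quad
\pi(0)\notin\{\pi(1),\ldots,\pi(q)\}.
\end{equation}
Set $n_{-1}=-1$ and, for $0\leq k\leq q$,
$n_k=\min\menge{n>n_{k-1}}{\pi(k)\in I_n}$. For $k>q$, set
$n_k=n_{k-1}+1$ and pick any $\pi(k)\in I_{n_k}$. Note that
$n_q\geq q\geq N$.

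\smallskip\noindent\emph{Step 2: An auxiliary path.}
For $m<q$, put $f_m=u_{m+1}-\alpha_mu_m$. The affine function $\ell_m$
has gradient $f_m$ and vanishes at $u_q$. The vectors $(f_m)_{m<q}$
form a triangular basis of $\RR^q$, and
\begin{equation}
\label{e:7}
\ell_m=\scal{\cdot-u_q}{f_m},\qquad u_q=\sum_{m<q}\beta_mf_m,
\quad\text{where}\quad\beta_m=\prod_{m<l<q}\alpha_l>0.
\end{equation}
For every $i\in J$, there is $c_i\in\RR^q$ such that
$\scal{c_i}{u_q}=0$ and $\scal{c_i}{f_m}=1$ for all $m<q$ with
$\pi(m)\neq i$. Indeed, by \eqref{e:6}, at least one of the numbers
$\scal{c_i}{f_m}$ remains free, and it can be adjusted to obtain
orthogonality. Define
\begin{equation}
a_q=0\quad\text{and}\quad(\forall k>q)\quad
a_k=\sum_{i\in J}\xi_{i,n_k}c_i.
\end{equation}
This sequence is bounded, it is orthogonal to $u_q$, and its
increments are square-summable. By \eqref{e:xi},
\begin{equation}
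\label{e:8}
\big[\,m<q<k\;\;\text{and}\;\;\pi(m)\in I_{n_k}\,\big]
\quad\Rightarrow\quad\scal{a_k}{f_m}=1.
\end{equation}
Moreover, $(a_k)_{k\geq q}$ does not converge. Indeed, since the
control is chaotic, a limit $a$ would satisfy $\scal{a}{f_m}=1$ for
all $m<q$, and hence $0=\scal{a}{u_q}=\sum_{m<q}\beta_m>0$.

Apply Lemma~\ref{l:path} to $(a_k)_{k\geq q}$. We obtain a bounded
sequence $(b_k)_{k\geq q}$ in $\GG=\RR^q\oplus\EE$, orthogonal to
$u_q$, with $b_q=0$. Write
$\Sigma_{m,k}=\sum_{l=m}^{k-1}\|b_{l+1}-b_l\|^2$. These sums are
uniformly bounded.

\smallskip\noindent\emph{Step 3: The points $(u_k)_{k>q}$.}
Let $\tau>0$ satisfy $\tau\sup_k\|b_k\|\leq1/3$. For $k\geq q$, set
\begin{equation}
w_k=\sqrt{1-\tau^2\|b_k\|^2}\,\frac{u_q}{\|u_q\|}+\tau b_k
\quad\text{and}\quad\zeta_k=\frac{\|w_{k+1}-w_k\|^2}{2}.
\end{equation}
Then $\|w_k\|=1$ and $\scal{w_{k+1}}{w_k}=1-\zeta_k$. Since
$\sqrt{1-\|\cdot\|^2}$ is $8^{-1/2}$-Lipschitzian on $B(0;1/3)$,
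\begin{equation}
0<\zeta_k\leq\frac{9}{16}\tau^2\|b_{k+1}-b_k\|^2\leq\frac14.
\end{equation}
Set $\rho_q=\|u_q\|$, $\rho_{k+1}=\rho_k/(1-\zeta_k)$, and
$u_k=\rho_kw_k$. This agrees with the earlier definition of $u_q$, and
\eqref{e:orth} holds for every $k\in\NN$. For $q\leq m\leq k$,
\begin{equation}
\label{e:9}
1\geq\frac{\rho_m}{\rho_k}=\prod_{l=m}^{k-1}(1-\zeta_l)
\geq1-\frac{9}{16}\tau^2\Sigma_{m,k}.
\end{equation}
Hence, as $\tau\downarrow0$, $\rho_k=\rho_q+O(\tau^2)$ and
$u_k=u_q+\tau\rho_qb_k+O(\tau^2)$, uniformly in $k\geq q$. For the
pairs $(m,k)$ in \eqref{e:8}, it follows from \eqref{e:7} that
$\ell_m(u_k)=\tau\rho_q+O(\tau^2)$, again uniformly. We can therefore
fix $\tau$ so that $(u_k)_{k\in\NN}$ is bounded and
\begin{equation}
\label{e:10}
\big[\,m<q<k\;\;\text{and}\;\;\pi(m)\in I_{n_k}\,\big]
\quad\Rightarrow\quad\uu_k\in\inte D_m.
\end{equation}
Now let $m\geq q$ and $k\geq m+2$. By \eqref{e:corr},
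$\scal{w_k}{w_m}\leq1-\tau^2\|b_k-b_m\|^2/2\leq
1-(5/8)\tau^2\Sigma_{m,k}$. Together with \eqref{e:9}, this gives
\begin{equation}
\label{e:11}
h_m(u_k)=\rho_m\rho_k\Big(\scal{w_k}{w_m}-\frac{\rho_m}{\rho_k}\Big)
\leq-\frac{\rho_m\rho_k\tau^2\Sigma_{m,k}}{16}
\leq-\frac{\rho_m^2\tau^2\|b_{m+1}-b_m\|^2}{16}<0.
\end{equation}

\smallskip\noindent\emph{Step 4: The cones.}
For every $m\geq q$, choose $\alpha_m$ so large that
\begin{equation}
\label{e:12}
-v_m\in\LL,\qquad(\forall k\neq m)\;\;\uu_k\in D_m,\qquad
\pi(m)=\pi(0)\;\Rightarrow\;\proj_{D_m}\uu_m\in D_0.
\end{equation}
Let us check that this is possible. The first property, and the second
one for $k<m$ and $k=m+1$, follow from
Lemma~\ref{l:lift}\ref{l:lifti} and \ref{l:liftiii}. For $k\geq m+2$,
the numbers $h_{m+1}(u_k)$ are bounded and the last bound in
\eqref{e:11} does not depend on $k$. Hence $\ell_m(u_k)\geq0$ for all
such $k$ once $\alpha_m$ is large. Finally, if $\pi(m)=\pi(0)$, then
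$m>q$ by \eqref{e:6}, and $\pi(0)\in I_{n_m}$. Thus
$\uu_m\in\inte D_0$ by \eqref{e:10}, and
Lemma~\ref{l:lift}\ref{l:liftiii} gives the third property. Now define
\begin{equation}
(\forall i\in I)\quad C_i=\bigcap_{m\in\NN,\;\pi(m)=i}D_m.
\end{equation}
These are closed convex cones which contain $0$. From \eqref{e:5},
\eqref{e:10}, and \eqref{e:12},
\begin{equation}
\label{e:13}
\big[\,k\neq m\;\;\text{and}\;\;
\big(k\leq q\;\;\text{or}\;\;\pi(m)\in I_{n_k}\big)\,\big]
\quad\Rightarrow\quad\uu_k\in D_m.
\end{equation}
We claim that
\begin{equation}
\label{e:14}
(\forall k\in\NN)\quad\proj_{C_{\pi(k)}}\uu_k=\proj_{D_k}\uu_k.
\end{equation}
As $C_{\pi(k)}\subset D_k$, it suffices to show that
$\proj_{D_k}\uu_k\in D_m$ when $m\neq k$ and $\pi(m)=\pi(k)$. If
$k\geq1$ and $m\geq1$, this follows from \eqref{e:13} and
Lemma~\ref{l:lift}\ref{l:liftiv}. If $m=0$, then $k>q$ and the last
property in \eqref{e:12} applies. If $k=0$, then $m>q$ and
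$\proj_{D_0}\uu_0=\uu_1\in D_m$ by \eqref{e:12}.

\smallskip\noindent\emph{Step 5: The orbit.}
We show by induction on $n$ that $x_n=\uu_k$ whenever
$n_{k-1}<n\leq n_k$. This is true for $n=0$. Suppose that it is true
for some $n$. If $n<n_k$, then $k\leq q$ and $\pi(k)\notin I_n$.
Hence $x_n\in C_{I_n}$ by \eqref{e:13}, and $x_{n+1}=\uu_k$. If
$n=n_k$, then \eqref{e:13} and Lemma~\ref{l:lift}\ref{l:lifti} give
$\menge{i\in I_n}{x_n\notin C_i}=\{\pi(k)\}$. In that case,
\eqref{e:rule}, \eqref{e:14}, and Lemma~\ref{l:lift}\ref{l:liftii}
yield $x_{n+1}=\uu_{k+1}$.

If $(x_n)_{n\in\NN}$ converged, so would the bounded sequence
$(u_k)_{k\in\NN}$, hence $(w_k)_{k\geq q}$, and hence
$(a_k)_{k\geq q}$, contrary to Step~2. Thus $(x_n)_{n\in\NN}$ does not
converge and, by Lemma~\ref{l:1}\ref{l:1iv}, it has no cluster point
in $C$. Since it is bounded and none of its terms is in $C$, we
conclude that $\inf_nd_C(x_n)>0$.
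\end{proof}

\begin{corollary}
\label{c:1}
Let $(I_n)_{n\in\NN}$ be a control on $I$. Then the following are
equivalent:
\begin{enumerate}
\item
\label{c:1i}
$(I_n)_{n\in\NN}$ is persistent.
\item
\label{c:1ii}
For every instance of Problem~\ref{prob:1} with index set $I$, every
orbit of \eqref{e:exact} converges strongly to $\proj_Cx_0$.
\item
\label{c:1iii}
For every such instance in which $\HH$ is Euclidean and the sets are
cones, some orbit of \eqref{e:exact} has a cluster point in $C$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{t:1} gives \ref{c:1i}$\Rightarrow$\ref{c:1ii}, the
implication \ref{c:1ii}$\Rightarrow$\ref{c:1iii} is clear, and
Theorem~\ref{t:2} gives \ref{c:1iii}$\Rightarrow$\ref{c:1i}.
\end{proof}

\begin{remark}
In Example~\ref{ex:2}, Haugazeau's method solves every problem if
$m_k=k+1$, whereas it diverges for three suitable cones if
$m_k=(k+1)^2$. Plain successive projections onto the same cones, in
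the same order, converge to a point in $C$ \cite{Ahar89}. Convergence
under chaotic control is therefore not preserved by the weak-to-strong
transformation of \cite{Moor01}.
\end{remark}

\section{Convergence under chaotic control}
\label{sec:5}

In view of Theorem~\ref{t:2}, going beyond persistence requires either
an assumption on the sets or a change in the algorithm.

\subsection{Qualification conditions}

The next proof adapts the first exit time argument used for Fej\'er
monotone methods; see \cite{Baus96}. Fej\'er monotonicity is not
available here, and \eqref{e:trap} below takes its place.

\begin{theorem}
\label{t:3}
In Problem~\ref{prob:1}, suppose that $I$ is finite and let
$(x_n)_{n\in\NN}$ be an orbit of Algorithm~\ref{algo:1} with chaotic
control. Suppose that one of the following is satisfied:
\begin{enumerate}
\item
\label{t:3i}
$\HH$ is Euclidean, every index is focusing, and there is $P\subset I$
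such that the sets $(C_i)_{i\in P}$ are polyhedral and
$C_P\cap\bigcap_{i\in I\smallsetminus P}\ri C_i\neq\emp$.
\item
\label{t:3ii}
$\inte C\neq\emp$ and, for every $i\in I$ and every strictly
increasing sequence $(n_k)_{k\in\NN}$ such that
$i\in\bigcap_kI_{n_k}$ and $T_{i,n_k}z_{n_k}-z_{n_k}\to0$, we have
$d_{C_i}(z_{n_k})\to0$ (as is the case for projectors).
\end{enumerate}
Then $x_n\to\proj_Cx_0$.
\end{theorem}
\begin{proof}
For $J\subsetneq I$ and $n\in\NN$, set
$m(J,n)=\min\menge{l\geq n}{A_l\not\subset J}$. By
Lemma~\ref{l:1}\ref{l:1i} with $\kappa\equiv0$,
$C_J\cap H_l\subset H_{l+1}$ whenever $A_l\subset J$. Hence
$C_J\cap H_n\subset H_{m(J,n)}$, and \eqref{e:2} yields
\begin{equation}
\label{e:trap}
(\forall w\in C_J\cap H_n)\quad
\|w-x_{m(J,n)}\|^2\leq\|w-x_0\|^2-\|x_n-x_0\|^2.
\end{equation}

\ref{t:3i}: By Lemma~\ref{l:1}\ref{l:1iv}, it is enough to rule out
the possibility that no cluster point lies in $C$. Assume that this
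is the case. Let $x_{n_k}\to y$ and set
$J=\menge{i\in I}{y\in C_i}\neq I$, $m_k=m(J,n_k)$, and
$\varphi=\scal{\cdot-y}{y-x_0}$. Note that $\|y-x_0\|=r$.

We claim that $\varphi\leq0$ on $C_J$. Otherwise, take $x\in C_J$ with
$\varphi(x)>0$, let $\tau\in\left]0,1\right]$, and put
$w=y+\tau(x-y)\in C_J$. Since $\varphi(w)>0$, we have $w\in H_{n_k}$
for $k$ large, and \eqref{e:trap} gives
$\varlimsup_k\|w-x_{m_k}\|^2\leq\|w-x_0\|^2-r^2$. Letting
$\tau\downarrow0$, we get $x_{m_k}\to y$. However, some $i\notin J$
lies in infinitely many of the sets $A_{m_k}$, so that $y\in C_i$ by
Lemma~\ref{l:1}\ref{l:1v}. This contradiction proves the claim.

Now take $c\in C_P\cap\bigcap_{i\in I\smallsetminus P}\ri C_i$. Since
$c\in H_{n_k}$ for every $k$, $\varphi(c)\geq0$, and so
$\varphi(c)=0$. Consider the polyhedron
$E_J=C_{J\cap P}\cap\bigcap_{i\in J\smallsetminus P}\aff C_i$. If
$x\in E_J$, then $c+\tau(x-c)\in C_J$ for small $\tau>0$, whence
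$\varphi(x)\leq0$. Thus $G=\menge{x\in E_J}{\varphi(x)=0}$ is a face
of $E_J$ which contains $y$. As $\varphi$ vanishes on $\aff G$, we
have $y=\proj_{\aff G}x_0$. There are finitely many pairs $(J,G)$,
hence finitely many cluster points. Since $(x_n)_{n\in\NN}$ is bounded
and $x_{n+1}-x_n\to0$, it converges. By Lemma~\ref{l:1}\ref{l:1v}, its
limit is in $C$, contrary to our assumption.

\ref{t:3ii}: Let $B(c;\rho)\subset C$ with $\rho>0$. Let $J$ be
maximal among the subsets of $I$ for which there is a subsequence
$(x_{n_k})_{k\in\NN}$ such that $d_{C_i}(x_{n_k})\to0$ for every
$i\in J$. Following \cite{Gubi67}, set
\begin{equation}
\delta_k=2^{-k}+\sum_{i\in J}d_{C_i}(x_{n_k})\quad\text{and}\quad
w_k=\frac{\rho x_{n_k}+\delta_kc}{\rho+\delta_k}.
\end{equation}
For $i\in J$, $w_k$ is a convex combination of $\proj_{C_i}x_{n_k}$
and $c+(\rho/\delta_k)(x_{n_k}-\proj_{C_i}x_{n_k})\in B(c;\rho)$.
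Hence $w_k\in C_J$. Also, $w_k\in H_{n_k}$, since this set contains
$x_{n_k}$ and $c$. Further, $w_k-x_{n_k}\to0$ and therefore
$\|w_k-x_0\|\to r$.

Suppose that $J\neq I$ and put $m_k=m(J,n_k)$. By \eqref{e:trap},
$w_k-x_{m_k}\to0$. Some $i\notin J$ lies in infinitely many of the
sets $A_{m_k}$ and, by Lemma~\ref{l:1}\ref{l:1iii} and our assumption,
$d_{C_i}(x_{m_k})\to0$ along a subsequence. This contradicts the
maximality of $J$. Thus $J=I$, so $d_C(x_0)\leq\lim\|w_k-x_0\|=r$, and
Lemma~\ref{l:1}\ref{l:1iv} applies.
\end{proof}

\subsection{An algorithm with one stored iterate}
\label{sec:52}

Outer approximations which retain past cuts are considered in
\cite{Sico00}, and a Haugazeau method with a third half-space built
from $x_{n-1}$ is proposed in \cite{Bedn18}. If one stores instead the
iterate at which the current sweep through the sets began, every
chaotic control becomes admissible, with no assumption on the sets.

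\begin{proposition}
\label{p:mem}
In Problem~\ref{prob:1}, let $J_0\subset J_1\subset\cdots$ be nonempty
finite sets with union $I$. Run Algorithm~\ref{algo:1} with a chaotic
control and with the update \eqref{e:mem}, where
\begin{equation}
\nu_0=0,\quad\nu_{k+1}=\nu_k+M_{\nu_k}(J_k),\quad\text{and}\quad
\kappa(n)=\nu_k\;\;\text{for}\;\;\nu_k\leq n<\nu_{k+1}.
\end{equation}
If every index is focusing, then $x_n\to\proj_Cx_0$.
\end{proposition}
\begin{proof}
For $\nu_k\leq n<\nu_{k+1}$, we have $x_n\in H_{\nu_k}$. Hence, by
\eqref{e:2},
\begin{equation}
\label{e:15}
\max_{\nu_k\leq n<\nu_{k+1}}\|x_n-x_{\nu_k}\|^2
\leq r^2-\|x_{\nu_k}-x_0\|^2\to0.
\end{equation}
Let $x$ be a weak sequential cluster point of
$(x_{\nu_k})_{k\in\NN}$ and let $i\in I$. For $k$ large, $i\in J_k$,
so that $i\in A_{m_k}$ for some $m_k$ with $\nu_k\leq m_k<\nu_{k+1}$.
By \eqref{e:15} and Lemma~\ref{l:1}\ref{l:1v}, $x\in C_i$. Thus
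$x\in C$, and Lemma~\ref{l:1}\ref{l:1iv} applies.
\end{proof}

The index $\kappa(n)$ is determined by $A_0,\ldots,A_{n-1}$, so the
control need not be known in advance.

\section{Application to prescribed proximal points}
\label{sec:6}

Let $K\subset I$ and, for every $k\in K$, let $p_k\in\HH$ and let
$F_k\colon\HH\to\HH$ be firmly nonexpansive. The reconstruction
problem of \cite{CW21} is to
\begin{equation}
\label{e:prox}
\text{minimize}\;\;\|x-x_0\|\quad\text{subject to}\quad
x\in\bigcap_{i\in I\smallsetminus K}C_i\quad\text{and}\quad
(\forall k\in K)\;\;F_kx=p_k.
\end{equation}
As observed there, $T_k=p_k+\Id-F_k$ is firmly nonexpansive, and a
feasible instance of \eqref{e:prox} is the instance of
Problem~\ref{prob:1} in which $C_k=\Fix T_k$ for $k\in K$.

\begin{corollary}
Suppose that \eqref{e:prox} is feasible. Run Algorithm~\ref{algo:1}
with $T_{k,n}=T_k$ for $k\in K$, and suppose that the indices in
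$I\smallsetminus K$ are focusing. If the control is persistent, then
$(x_n)_{n\in\NN}$ converges strongly to the solution to
\eqref{e:prox}. With the update of Proposition~\ref{p:mem}, the same
is true for every chaotic control.
\end{corollary}
\begin{proof}
Let $k\in K$. Since $T_k$ is nonexpansive, $u_n\weakly x$ and
$T_ku_n-u_n\to0$ imply that $x\in\Fix T_k$
\cite[Corollary~4.28]{Livre1}. Thus $k$ is focusing, and we can apply
Theorem~\ref{t:1} and Proposition~\ref{p:mem}.
\end{proof}

\begin{example}
In the signal recovery experiment of \cite[Section~5]{CW21}, $\HH$ is
Euclidean. The sets are a vector subspace, a lower level set of the
discrete total variation, and the sets
$\menge{x\in\HH}{\proj_D(L_kx)=q_k}=L_k^{-1}(q_k+N_Dq_k)$, where $L_k$
is linear, $D$ is the isotonic cone, and $N_Dq_k$ is its normal cone
at $q_k$. All of them are polyhedral, and \eqref{e:fc} is verified in
\cite{CW21} for the operators used. By Theorem~\ref{t:3}\ref{t:3i},
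the unmodified algorithm solves this problem under every chaotic
control.
\end{example}

\begin{thebibliography}{99}
\small

\bibitem{Ahar89}
R. Aharoni and Y. Censor, Block-iterative projection methods for
parallel computation of solutions to convex feasibility problems,
\emph{Linear Algebra Appl.}, vol. 120, pp. 165--175, 1989.

\bibitem{Baus96}
H. H. Bauschke and J. M. Borwein, On projection algorithms for solving
convex feasibility problems, \emph{SIAM Rev.}, vol. 38, pp. 367--426,
1996.

\bibitem{Moor01}
H. H. Bauschke and P. L. Combettes, A weak-to-strong convergence
principle for Fej\'er-monotone methods in Hilbert spaces,
\emph{Math. Oper. Res.}, vol. 26, pp. 248--264, 2001.

\bibitem{Livre1}
H. H. Bauschke and P. L. Combettes, \emph{Convex Analysis and Monotone
Operator Theory in Hilbert Spaces}, 2nd ed. Springer, 2017.

\bibitem{Numa06}
H. H. Bauschke, P. L. Combettes, and S. G. Kruk, Extrapolation
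algorithm for affine-convex feasibility problems,
\emph{Numer. Algorithms}, vol. 41, pp. 239--274, 2006.

\bibitem{Bedn18}
E. M. Bednarczuk, A. Jezierska, and K. E. Rutkowski, Proximal
primal-dual best approximation algorithm with memory,
arXiv:1610.08697, 2016.

\bibitem{Sico00}
P. L. Combettes, Strong convergence of block-iterative outer
approximation methods for convex optimization,
\emph{SIAM J. Control Optim.}, vol. 38, pp. 538--565, 2000.

\bibitem{CW21}
P. L. Combettes and Z. C. Woodstock, Reconstruction of functions from
prescribed proximal points, \emph{J. Approx. Theory}, vol. 268, 2021.
arXiv:2101.04074.

\bibitem{Gubi67}
L. G. Gubin, B. T. Polyak, and E. V. Raik, The method of projections
for finding the common point of convex sets,
\emph{USSR Comput. Math. Math. Phys.}, vol. 7, pp. 1--24, 1967.

\bibitem{Hard30}
G. H. Hardy and J. E. Littlewood, A maximal theorem with
function-theoretic applications, \emph{Acta Math.}, vol. 54,
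pp. 81--116, 1930.

\bibitem{Haug68}
Y. Haugazeau, \emph{Sur les In\'equations Variationnelles et la
Minimisation de Fonctionnelles Convexes}. Th\`ese, Universit\'e de
Paris, 1968.

\bibitem{Kaha81}
J.-P. Kahane, H\'elices et quasi-h\'elices, in: \emph{Mathematical
Analysis and Applications, Part B}, pp. 417--433. Academic Press,
1981.

\bibitem{Mada26}
J. I. Madariaga, An abstract stochastic Haugazeau method for best
approximation, arXiv:2603.00891, 2026.

\bibitem{Pier76}
G. Pierra, \'Eclatement de contraintes en parall\`ele pour la
minimisation d'une forme quadratique,
\emph{Lecture Notes in Comput. Sci.}, vol. 41, pp. 200--218, 1976.

\bibitem{Tala92}
M. Talagrand, Approximating a helix in finitely many dimensions,
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol. 28,
pp. 355--363, 1992.

\bibitem{Thim24}
D. K. Thimm, Most iterations of projections converge,
\emph{J. Optim. Theory Appl.}, vol. 203, 2024.

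\bibitem{Tsen87}
P. Tseng and D. P. Bertsekas, Relaxation methods for problems with
strictly convex separable costs and linear constraints,
\emph{Math. Programming}, vol. 38, pp. 303--321, 1987.

\end{thebibliography}

\end{document}
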